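\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}
\newtheorem{Ex}[theo]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Maximal curves in products of lines]{Maximal complete intersection curves in products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Harnack's bound is sharp for complete intersections of $n-1$ hypersurfaces of a common multidegree $(d_1,\dots,d_n)$ in $(\PP^1)^n$, for every $n$ and all positive $d_1,\dots,d_n$. When $n\geq 4$ and all $d_i\geq 2$, no T-curve with the same Newton polytope has that many components.

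The construction adds one factor at a time. A maximal curve is first folded by a base change, and the result is then deformed into a complete intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real part of a smooth connected real projective curve $C$ of genus $g$ satisfies the Harnack--Klein inequality \cite{Harnack,Klein}
\[ b_0(\RR C)\leq g+1 . \]
The curve is called \textbf{maximal} when equality holds. A basic problem in the topology of real algebraic varieties is to decide which families of curves contain a maximal member. Harnack solved it for plane curves, and Hilbert \cite{Hilbert} for space curves of maximal genus.

For complete intersections of large codimension, much less has been proved. Itenberg and Viro announced that projective spaces contain maximal complete intersections of every multidegree (see \cite[Theorem 6.1]{Bertrand}). As far as we know, only asymptotic versions have appeared with a proof \cite{IV,Bertrand}. Degtyarev, Itenberg and Kharlamov \cite{DIK} constructed maximal curves cut out by $n-1$ quadrics in $\PP^n$.

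The problem for other toric varieties was studied by Bertrand \cite{Bertrand}. He constructed complete intersections that are asymptotically maximal as the Newton polytope is dilated. He also showed that some polytopes carry no maximal complete intersection, so exact maximality depends on the polytope. We are not aware of an exact answer for boxes of arbitrary dimension, that is, for products of projective lines.

The usual source of maximal varieties is combinatorial patchworking. Its version in arbitrary codimension, due to Brugall\'e, L\'opez de Medrano and Rau \cite{BLR}, produces piecewise linear curves, called T-curves, from unimodular triangulations. Pasquereau showed that these have too few components in high dimension. Below, $\Vol$ is the lattice volume.

\begin{theo}[{\cite[Section 4]{Pasquereau}}]\label{thm:T}
Let $\Delta$ be a smooth lattice polytope of dimension $n$, and let $g$ be the genus of a smooth complete intersection of $n-1$ hypersurfaces with Newton polytope $\Delta$. A T-curve with Newton polytope $\Delta$ has at most $\frac{n+1}{3}\Vol(\Delta)$ components. If $n\geq4$ and $\Delta$ has an interior lattice point, it has at most $g$ components.
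\end{theo}

We show that, for boxes, algebraic curves reach Harnack's bound in every dimension and every degree.

\begin{theo}\label{thm:main}
Let $n\geq 2$ and let $d_1,\dots,d_n$ be positive integers. There exist $n-1$ real hypersurfaces of multidegree $(d_1,\dots,d_n)$ in $(\PP^1)^n$ which meet transversally along a maximal curve. Hence the largest number of real components of such a complete intersection is
\begin{equation}\label{eq:count}
(n-1)!\;d_1\cdots d_n\left(\binom n2-\sum_{i=1}^n\frac1{d_i}\right)+2 .
\end{equation}
\end{theo}

Together with Theorem \ref{thm:T}, this gives:

\begin{coro}
Let $\Delta=[0,d_1]\times\dots\times[0,d_n]$, with $n\geq4$ and all $d_i\geq2$. There is a smooth real complete intersection curve with Newton polytope $\Delta$ which has more components than every T-curve with Newton polytope $\Delta$.
\end{coro}

For large $d_i$, the number \eqref{eq:count} is equivalent to $\frac{n-1}{2}\Vol(\Delta)$. For $n\geq 6$, the gap is therefore a positive proportion of the volume.

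Theorem \ref{thm:main} follows from an inductive statement which is not specific to toric varieties. It concerns maximal curves equipped with two further sections that vanish on disjoint arcs of one real component. We call such data an \emph{admissible system} (Definition \ref{def:system}).

\begin{theo}\label{thm:step}
Let $Y$ be a smooth connected real projective variety of positive dimension, and let $L$ be a real line bundle on $Y$. If $(Y,L)$ has an admissible system, then so does $(Y\times\PP^1,L\boxtimes\OO(d))$ for every $d\geq1$.
\end{theo}

For instance, one of the lines in Theorem \ref{thm:main} may be replaced by a plane.

\begin{coro}\label{cor:plane}
Let $k\geq0$. Every ample class on $\PP^2\times(\PP^1)^k$ contains $k+1$ real hypersurfaces which meet transversally along a maximal curve.
\end{coro}

The proof combines three known ideas. Carrying divisors supported on disjoint arcs through an induction goes back to Harnack and Hilbert, and a version of it is used in \cite{DIK}. Pulling back by a function with oscillating critical values is familiar from constructions with Chebyshev polynomials, such as \cite{Chmutov}. Finally, the syzygies of a general rational curve in projective space have balanced degrees \cite{Ramella,CSC}. The new point is that this last fact allows us to put all the dependence on the new factor $\PP^1$ into a single equation, where the real topology can be read off directly.

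\subsubsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:adm} defines admissible systems and recalls some facts on fiber products of curves.
\item In Section \ref{sec:fold}, we fold a maximal curve and count the components of the result.
\item In Section \ref{sec:ci}, we deform the folded curve into a complete intersection and prove the results stated above.
\end{itemize}

\section{Admissible functions and fiber products}\label{sec:adm}

Connectedness, smoothness, transversality and critical values refer to complex points. Real parts are denoted by $\RR C$, $\RR\PP^1$, and so on.

\subsection{Admissible systems}

\begin{defi}\label{def:function}
Let $C$ be a smooth connected real projective curve. A real morphism $\varphi\colon C\to\PP^1$ of degree $N\geq1$ is \textbf{admissible} if there are a component $O$ of $\RR C$ and two disjoint open arcs $A_0,A_\infty\subset O$ such that $\varphi$ has $N$ distinct zeros in $A_0$ and $N$ distinct poles in $A_\infty$.
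\end{defi}

All zeros and poles of an admissible function are real and simple. It follows that, for real $c$ close enough to $0$, the fiber $\varphi^{-1}(c)$ consists of $N$ distinct points of $A_0$. The same holds near $\infty$, with $A_\infty$. This proves the following lemma.

\begin{lemma}\label{lem:compose}
Let $\varphi$ be admissible. There are neighborhoods $U_0$ of $0$ and $U_\infty$ of $\infty$ in $\RR\PP^1$ with the following property. If $\psi$ is a non-constant real rational function whose zeros are simple and lie in $U_0$, and whose poles are simple and lie in $U_\infty$, then $\psi\circ\varphi$ is admissible.
\end{lemma}

\begin{defi}\label{def:system}
Let $Y$ be a smooth connected real projective variety of dimension $a\geq1$, with a real line bundle $L$. An \textbf{admissible system} on $(Y,L)$ is a tuple $(f_0,\dots,f_a)$ of real sections of $L$ such that:
\begin{itemize}
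\item the sections $f_0,\dots,f_a$ have no common zero;
\item the sections $f_1,\dots,f_{a-1}$ vanish transversally along a connected maximal curve $C$ (for $a=1$, this means that $C=Y$ is maximal);
\item the function $f_0/f_a$ is admissible on $C$.
\end{itemize}
\end{defi}

\begin{Ex}\label{ex:line}
On $(\PP^1,\OO(d))$, take two binary forms $f_0,f_1$ of degree $d$, each with $d$ distinct real roots, the two sets of roots lying in disjoint open intervals. Since $\PP^1$ is maximal, $(f_0,f_1)$ is an admissible system.
\end{Ex}

\begin{Ex}\label{ex:plane}
In every degree $d$ there is a maximal plane curve $\{f_1=0\}$ having a component with three disjoint arcs, each of which meets one of the coordinate lines in $d$ distinct points. These are the simple Harnack curves, see \cite{Mikhalkin}. The ratio $x_0/x_1$ of two coordinates is admissible on such a curve. Take distinct small real numbers $c_1,\dots,c_d$ and set
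\[ f_0=\prod_{i=1}^d(x_0-c_ix_1),\qquad f_2=\prod_{i=1}^d(x_1-c_ix_0). \]
By Lemma \ref{lem:compose}, $(f_0,f_1,f_2)$ is an admissible system on $(\PP^2,\OO(d))$.
\end{Ex}

\subsection{Fiber products}

\begin{lemma}\label{lem:fiber}
Let $C$ be a smooth connected projective curve of genus $g$. Let $\varphi\colon C\to\PP^1$ and $\rho\colon\PP^1\to\PP^1$ be morphisms of degrees $N\geq1$ and $e\geq1$ with no common critical value. Then the equation $\varphi(p)=\rho(y)$ cuts out transversally a connected curve $C'\subset C\times\PP^1$, of genus
\[ g'=eg+(e-1)(N-1). \]
\end{lemma}

\begin{proof}
At each point $(p,y)$ of $C'$, one of $d\varphi_p$ and $d\rho_y$ is non-zero. This gives transversality.

Remove the critical values of both maps from $\PP^1$ and choose a base point. Let $F$ and $F'$ be the fibers of $\varphi$ and $\rho$ over it, so that the fiber of $C'$ is $F\times F'$. The meridians of the critical values of $\varphi$, together with their conjugates, generate a subgroup of the fundamental group which acts transitively on $F$ and trivially on $F'$. The same holds with the two maps exchanged. The monodromy is thus transitive on $F\times F'$, and $C'$ is connected.

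The projection $C'\to C$ has degree $e$. It is unramified at $(p,y)$ if $y$ is not critical for $\rho$. If $y$ is critical, there are $N$ points $(p,y)$ in $C'$. At each of them $\varphi$ is a local isomorphism, so the ramification index of the projection is that of $\rho$ at $y$. The Riemann--Hurwitz formula gives
\[ 2g'-2=e(2g-2)+N(2e-2), \]
which is the stated genus.
\end{proof}

\section{Folding a maximal curve}\label{sec:fold}

The goal of this section is the following proposition.

\begin{prop}\label{prop:fold}
Let $\varphi$ be an admissible function on a maximal curve $C$, and let $e\geq1$. There is a real rational function $\rho$ of degree $e$, having no critical value in common with $\varphi$, such that the curve
\[ C'=\{(p,y)\in C\times\PP^1\mid \varphi(p)=\rho(y)\} \]
is maximal and the function $y$ is admissible on $C'$.
\end{prop}

For $e=1$ we take $\rho(y)=y$, so we assume $e\geq2$. Let $g$ be the genus of $C$, and let $N$, $O$, $A_0$, $A_\infty$ be as in Definition \ref{def:function}. Fix $\eta\in(0,1)$ so small that:
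\begin{itemize}
\item $\varphi$ has no critical value in $I_0=[-\eta,\eta]$ or in $I_\infty=\{c\in\RR\PP^1 : |c|\geq1/\eta\}$;
\item $\varphi^{-1}(I_0)$ consists of $N$ disjoint arcs of $A_0$, each mapped homeomorphically onto $I_0$;
\item $\varphi^{-1}(I_\infty)$ consists of $N$ disjoint arcs of $A_\infty$, each mapped homeomorphically onto $I_\infty$.
\end{itemize}

\subsection{An oscillating rational function}

\begin{lemma}\label{lem:rho}
There are an odd real rational function $\rho$ of degree $e$, finite and positive on $(0,\infty)$, and points $0=y_0<y_1<\dots<y_e=\infty$, such that:
\begin{itemize}
\item the critical points of $\rho$ are exactly $\pm y_1,\dots,\pm y_{e-1}$;
\item the values $v_j=\rho(y_j)\in[0,\infty]$ satisfy $v_j<\eta$ for $j$ even, and $v_j>1/\eta$ for $j$ odd;
\item $v_0=0$ and $v_e\in\{0,\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<1$, set
\[ \rho(y)=t\,y\prod_{j=1}^{e-1}\left(1+t^{4j}y^2\right)^{(-1)^j}. \]
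This function is odd, and it is finite and positive on $(0,\infty)$. Its factors are pairwise coprime. If $e$ is odd, the numerator and denominator have degrees $e$ and $e-1$, and $\rho(\infty)=\infty$. If $e$ is even, they have degrees $e-1$ and $e$, and $\rho(\infty)=0$. In both cases $\deg\rho=e$.

Put $z_0=0$, $z_e=\infty$, and $z_k=t^{-2k}$ for $1\leq k\leq e-1$. As $t\to0$,
\[ \rho(z_k)\sim 2^{(-1)^k}\,t^{1-2k}\prod_{j<k}t^{4(-1)^j(j-k)}
=\begin{cases}(2t)^{-1}&\text{if $k$ is odd,}\\ 2t&\text{if $k$ is even.}\end{cases} \]
For small $t$, the values $\rho(z_0),\dots,\rho(z_e)$ are therefore alternately below $\eta$ and above $1/\eta$.

Let $1\leq k\leq e-1$. In $(z_{k-1},z_{k+1})$, the function $\rho$ has a local maximum with value above $1/\eta$ if $k$ is odd, and a local minimum with value below $\eta$ if $k$ is even. These $e-1$ points are distinct: two of the same kind lie in disjoint intervals, and two of different kinds have different values. With their negatives they give $2e-2$ critical points. By the Riemann--Hurwitz formula there are no others.

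Call the positive ones $y_1<\dots<y_{e-1}$. Since $\rho$ increases near $0$, they are alternately maxima and minima, starting with a maximum.
\end{proof}

We fix such a function $\rho$. Its critical values lie in $I_0\cup I_\infty$, so Lemma \ref{lem:fiber} applies to $C'$.

\subsection{Connected components of the folded curve}

For $1\leq j\leq e-1$, consider the subset of $\RR C$ defined by
\[ |\varphi|<v_j \quad\text{if $j$ is even},\qquad\qquad |\varphi|>v_j\quad\text{if $j$ is odd}. \]
It consists of $N$ open arcs with disjoint closures, which we call the \emph{slits of level $j$}. They lie in $A_0$ for $j$ even, and in $A_\infty$ for $j$ odd. There are no slits of level $0$ or $e$.

For $1\leq j\leq e$, define the $j$-th \emph{sheet} of $\RR C'$ by
\[ \Gamma_j=\{(p,y)\in\RR C'\mid y_{j-1}\leq|y|\leq y_j\}. \]
The function $\rho$ is odd, and it is strictly monotone on $[y_{j-1},y_j]$. Hence it maps $\{y\in\RR\PP^1 : y_{j-1}\leq|y|\leq y_j\}$ homeomorphically onto the set of $c\in\RR\PP^1$ such that $|c|$ lies between $v_{j-1}$ and $v_j$. It follows that the projection $(p,y)\mapsto p$ identifies $\Gamma_j$ with the complement in $\RR C$ of the slits of levels $j-1$ and $j$.

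Only consecutive sheets meet. The intersection $\Gamma_j\cap\Gamma_{j+1}$ is given by $|y|=y_j$. In both sheets it is identified with the set of the $2N$ endpoints of the slits of level $j$, and each endpoint in one sheet is glued to the same endpoint in the other. We now list the components of $\RR C'$.

\subsubsection{Lifted components}
The curve $C$ is maximal, so $\RR C$ has $g$ components other than $O$. They contain no slit, and each of them appears once in each sheet. This gives $eg$ components.

\subsubsection{Fold components}
Fix $1\leq j\leq e-1$, and let $A$ be the one of $A_0,A_\infty$ that contains the slits of level $j$. In $A$ there are $N-1$ closed arcs lying between consecutive slits of level $j$. The slits of levels $j\pm1$ do not meet $A$. Each of these $N-1$ arcs is thus a connected component of both $\Gamma_j$ and $\Gamma_{j+1}$. Its two copies are glued at their two ends and form a circle. This gives $(e-1)(N-1)$ components.

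\subsubsection{The long component}
With $j$ and $A$ as above, let $B_j$ be the smallest open subarc of $A$ containing all the slits of level $j$. Arcs $B_j$ with consecutive indices have disjoint closures. After removing the components already listed, there remain:
\begin{itemize}
\item in $\Gamma_1$, the arc $O\setminus B_1$;
\item in $\Gamma_j$ with $1<j<e$, the two arcs of $O\setminus(B_{j-1}\cup B_j)$, each joining an endpoint of $B_{j-1}$ to an endpoint of $B_j$;
\item in $\Gamma_e$, the arc $O\setminus B_{e-1}$.
\end{itemize}
The arcs of the intermediate sheets form two paths, which join the ends of the first arc to the ends of the last one. If $e=2$, these ends are glued directly. In both cases we obtain a single circle $O'$.

\subsubsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
We have found
\[ b_0(\RR C')=eg+(e-1)(N-1)+1. \]
By Lemma \ref{lem:fiber} this equals $g'+1$, so $C'$ is maximal.

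The function $y$ has degree $N$ on $C'$. Its zeros are the copies in $\Gamma_1$ of the $N$ zeros of $\varphi$. As the closure of $B_1$ lies in $A_\infty$, they belong to the interior of the arc $O'\cap\Gamma_1$.

The poles of $y$ are the copies in $\Gamma_e$ of the $N$ points of $\varphi^{-1}(v_e)$. If $e$ is even, these points lie in $A_0$, while the closure of $B_{e-1}$ lies in $A_\infty$. If $e$ is odd, the two arcs are exchanged. In both cases the poles belong to the interior of the arc $O'\cap\Gamma_e$.

These two interiors are disjoint open arcs of $O'$, so $y$ is admissible.
\end{proof}

\section{From folded curves to complete intersections}\label{sec:ci}

\subsection{Balanced rational curves}

Fix integers $a,d\geq1$ and put $e=ad$. Denote by $S_k$ the space of real binary forms of degree $k$ in $(u,v)$, and write $y=u/v$ for the coordinate on $\PP^1$. For tuples $r=(r_0,\dots,r_a)$ and $m=(m_0,\dots,m_a)$, we write $r\cdot m=\sum_i r_im_i$.

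\begin{defi}
A tuple $m\in S_e^{a+1}$ is \textbf{balanced} if the linear map
\[ S_{d-1}^{a+1}\longrightarrow S_{e+d-1},\qquad r\longmapsto r\cdot m \]
is bijective. Both spaces have dimension $(a+1)d$.
\end{defi}

The next lemma is classical \cite{Ramella,CSC}. We include a proof over $\RR$.

\begin{lemma}\label{lem:balanced}
Balanced tuples are dense in $S_e^{a+1}$. If $m$ is balanced, then:
\begin{enumerate}
\item every $\psi\in S_{e+d}$ can be written $r\cdot m$ with $r\in S_d^{a+1}$;
\item the forms $m_i$ have no common zero;
\item there are $r^1,\dots,r^a\in S_d^{a+1}$ such that, at every complex point $y$ of $\PP^1$, the vectors $r^1(y),\dots,r^a(y)$ form a basis of the annihilator of $m(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tuple is balanced when a certain determinant, which is a polynomial in its coefficients, does not vanish. For $m_i=u^{id}v^{(a-i)d}$, the map sends the monomial basis bijectively onto the monomial basis. The determinant is thus not identically zero, and density follows.

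Let $m$ be balanced. Then (1) holds because $S_{e+d}=uS_{e+d-1}+vS_{e+d-1}$, and (2) follows from (1). By (2), the kernel $K$ of
\[ \OO(d)^{a+1}\longrightarrow\OO(e+d),\qquad r\longmapsto r\cdot m \]
is a subbundle of rank $a$ and degree $(a+1)d-(e+d)=0$. Every vector bundle on $\PP^1$ splits, so $K\cong\bigoplus_i\OO(k_i)$ with $\sum_i k_i=0$. Since $m$ is balanced, $H^0(K(-1))=0$. Hence all $k_i\leq0$, and $K$ is trivial.

The space $H^0(K)$ is the kernel of a real linear map, so it has a real basis $r^1,\dots,r^a$. As $K$ is trivial, this basis restricts to a basis of every fiber. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

Let $a=\dim Y$ and $e=ad$. Let $(f_0,\dots,f_a)$ be an admissible system on $(Y,L)$, with curve $C$. It defines a real morphism
\[ f=[f_0:\dots:f_a]\colon Y\to\PP^a. \]
A tuple $m\in S_e^{a+1}$ with no common zero defines a real morphism $m\colon\PP^1\to\PP^a$. We set
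\[ C_m=\{(p,y)\in Y\times\PP^1\mid f(p)=m(y)\}. \]
We say that $m$ is \emph{good} if:
\begin{itemize}
\item the map $f\times m$ is transverse to the diagonal of $\PP^a\times\PP^a$;
\item the smooth curve $C_m$ is connected and maximal;
\item the function $y$ is admissible on $C_m$.
\end{itemize}
Near a point of $C_m$ where $m_l\neq0$, the equations of the diagonal pull back, up to units, to
\begin{equation}\label{eq:local}
h_i=f_i-\frac{m_i}{m_l}\,f_l\qquad(i\neq l).
\end{equation}
Transversality means that these $a$ sections have independent differentials along $C_m$.

\subsubsection{A good tuple}
Apply Proposition \ref{prop:fold} to the function $\varphi=f_0/f_a$ on $C$, in degree $e$. Write the resulting function as $\rho=P/Q$ with $P,Q\in S_e$ coprime, and put
\[ m^0=(P,0,\dots,0,Q). \]
For this tuple, the equations \eqref{eq:local} are, up to units,
\[ f_1=\dots=f_{a-1}=0,\qquad Qf_0-Pf_a=0. \]
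The first $a-1$ of them cut out $C\times\PP^1$ transversally. By Lemma \ref{lem:fiber}, the last one cuts out the connected curve $C'$ transversally in $C\times\PP^1$. Proposition \ref{prop:fold} then shows that $m^0$ is good.

\subsubsection{A good balanced tuple}
Having no common zero is an open condition on $m$. So is transversality, since $Y\times\PP^1$ is compact. Over a small ball around $m^0$ in the real vector space $S_e^{a+1}$, the curves $C_m$ therefore form a smooth proper family, and so do their real parts. By Ehresmann's theorem both families are differentiably trivial. Thus $C_m$ is connected, with the same genus and the same number of real components as $C_{m^0}$.

The degree of $y$ on $C_m$ is constant in the family. The zeros and poles of $y$ on $C_{m^0}$ are simple and real. By the implicit function theorem, they deform to simple real zeros and poles on $C_m$. Under the trivialization, they stay in the same two open arcs for $m$ near $m^0$.

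Every $m$ close enough to $m^0$ is therefore good. By Lemma \ref{lem:balanced}, we can fix one that is also balanced.

\subsubsection{The equations of the curve}
Let $r^1,\dots,r^a$ be given by Lemma \ref{lem:balanced}(3). Define real sections of $L\boxtimes\OO(d)$ by
\[ F_k=\sum_{i=0}^a r_i^k\,f_i\qquad(1\leq k\leq a). \]
They all vanish at $(p,y)$ if and only if the non-zero vector $(f_i(p))_i$ is proportional to $m(y)$. Their common zero set is thus $C_m$.

Since $r^k\cdot m=0$, we have $F_k=\sum_{i\neq l}r_i^kh_i$ wherever $m_l\neq0$. At such a point, forgetting the $l$-th coordinate is injective on the annihilator of $m(y)$, so the $a\times a$ matrix $(r_i^k(y))_{k,\,i\neq l}$ is invertible. It follows that $F_1,\dots,F_a$ vanish transversally along $C_m$.

\subsubsection{The two remaining sections}
Choose coprime forms $\psi_0,\psi_\infty\in S_{e+d}$, each with $e+d$ distinct real roots. We take the roots of $\psi_0$ close to $y=0$ and those of $\psi_\infty$ close to $y=\infty$. By Lemma \ref{lem:compose}, the function $(\psi_0/\psi_\infty)(y)$ is admissible on $C_m$.

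By Lemma \ref{lem:balanced}(1), there are $r^0,r^{a+1}\in S_d^{a+1}$ with $r^0\cdot m=\psi_0$ and $r^{a+1}\cdot m=\psi_\infty$. Set
\[ F_0=\sum_{i=0}^a r_i^0f_i,\qquad F_{a+1}=\sum_{i=0}^a r_i^{a+1}f_i. \]
On $C_m$ we have $f_i=\lambda m_i$ for all $i$, where $\lambda$ is a nowhere vanishing section of the restriction of $L\boxtimes\OO(-e)$. Hence
\[ F_0|_{C_m}=\lambda\psi_0,\qquad F_{a+1}|_{C_m}=\lambda\psi_\infty. \]
The sections $F_0,\dots,F_{a+1}$ therefore have no common zero, and $F_0/F_{a+1}$ is admissible on the maximal curve $C_m$. They form an admissible system on $(Y\times\PP^1,L\boxtimes\OO(d))$. \qed

\subsection{Products of projective lines}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from Example \ref{ex:line} in degree $d_1$, and apply Theorem \ref{thm:step} successively with $d=d_2,\dots,d_n$. We obtain an admissible system for $L=\OO(d_1,\dots,d_n)$ on $(\PP^1)^n$. In particular, $n-1$ real sections of $L$ vanish transversally along a maximal curve.

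The canonical class of $(\PP^1)^n$ is $\OO(-2,\dots,-2)$. By adjunction, the genus $g$ of any such complete intersection satisfies
\[ 2g-2=(n-1)\,n!\,d_1\cdots d_n-2\,(n-1)!\,d_1\cdots d_n\sum_{i=1}^n\frac1{d_i}. \]
Thus $g+1$ is the number \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Start from Example \ref{ex:plane} and apply Theorem \ref{thm:step} $k$ times.
\end{proof}

\begin{Ex}
One step of the induction replaces the genus $g$ and the degree $N$ of the admissible function by
\[ ad\,g+(ad-1)(N-1)\qquad\text{and}\qquad(a+1)dN. \]
When all $d_i=2$, the pairs $(g,N)$ in dimensions $1,2,3,4$ are
\[ (0,2),\quad(1,8),\quad(25,48),\quad(385,384). \]
Three hypersurfaces of multidegree $(2,2,2,2)$ in $(\PP^1)^4$ can thus meet in a curve with $386$ real components, as given by \eqref{eq:count}.
\end{Ex}

\subsection{Concluding remarks}

\begin{Rem}
The curve $C_{m^0}$ is defined by equations of degrees $0,\dots,0,ad$ in the new variable. The nearby curve $C_m$ is defined by equations of degrees $d,\dots,d$. This reflects the deformation of the bundle $\OO^{a-1}\oplus\OO(ad)$ into $\OO(d)^a$ on $\PP^1$. Degree can be moved between the equations in this way because they all have the same class $L$ on $Y$.
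\end{Rem}

\begin{Rem}
The argument is limited to curves cut out by hypersurfaces of one common class, and it uses a factor $\PP^1$ at each step. It does not treat equations of different multidegrees in $(\PP^1)^n$. Nor does it prove the statement announced by Itenberg and Viro for $\PP^n$.
\end{Rem}

\end{document}
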